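\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Isotropic Markov Fields on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric graph represents a network of roads or rivers on which a variable can be observed at any point of any edge. Two properties are commonly sought in a Gaussian model for such data. Isotropy makes the covariance a function of distance, and the Markov property makes concentration matrices sparse. The two are known to be compatible on trees and on cycles. However, they have been shown to be incompatible only for the first-order Markov property, and only on a special family of graphs with cut points. We determine all the compact connected metric graphs that carry a nonconstant isotropic Gaussian field that is Markov of some finite order. For both the geodesic and the resistance metric, these are exactly the trees and the cycles. Furthermore, as soon as one vertex has degree three or more, the covariance must be exponential. For the geodesic metric we prove the same result under the general Markov property, with no restriction on the order. The results are applied to the concentration matrices of fields sampled at finitely many sites.
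\end{abstract}

\section{Introduction}

Gaussian fields indexed by the points of a network are used to model traffic on streets and measurements along rivers, and two main families of models are available. \citet{anderes2020} constructed isotropic fields, whose covariance is a function of either the geodesic or the resistance distance; see \citet{bolin2026} for recent isotropic models based on other metrics. \citet{bolin2024} defined Whittle--Mat\'ern fields as solutions of differential equations on the network. These are not isotropic in general, but for integer exponents they are Markov \citep{bolin2023}, which is a considerable computational advantage.

It is natural to ask on which networks a model can have both properties. The exponential covariance gives a Markov field on every tree \citep{moller2024}, and the isotropic first-order Markov fields on a cycle were described by \citet{pitt1971}. In the other direction, \citet{bolin2023} proved that no isotropic field is Markov of order one on a graph that is obtained by gluing pieces at single points, when one piece is a cycle and another is an edge or a cycle of a different length. Their argument compares the covariances that the two pieces would require, so it does not apply to a rectangular street grid, or to any other graph without cut points. They also raised the question of whether the result extends to Markov properties of higher order.

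In this article we settle both the classification of the graphs and the question on higher orders. For either metric, a nonconstant isotropic Gaussian field that is Markov of some finite order exists only on trees and cycles. If the graph has a vertex of degree at least three, the field must be the exponential one. We assume nothing about the covariance beyond continuity. For the geodesic metric we also treat the general Markov property, in which one conditions on an arbitrarily small neighbourhood of the boundary. This requires an estimate showing that a single branching point limits the information contained in such a neighbourhood, for every isotropic field. We have not proved the corresponding estimate for the resistance metric, and on graphs with cycles our result for that metric is restricted to finite orders.

We first prove this estimate, and then reduce all the Markov properties to a local property of order one. The latter imposes a differential equation along each edge and a further condition at the vertices, from which the classification follows. Finally, we derive a consequence for concentration matrices and discuss two examples.

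\section{Background and notation}\label{SEC:notation}

\subsection{Metric graphs}

A compact metric graph $\Gamma$ is a finite graph in which every edge $e$ is identified with an interval of length $\ell_e\in(0,\infty)$. The points of $\Gamma$ are the vertices and the interior points of the edges. We assume that $\Gamma$ is connected and has at least one edge. Inserting vertices of degree two does not change the space. After dividing every edge into three equal parts, we may therefore assume that there are no loops or multiple edges, and that every edge is a shortest path between its endpoints. A \emph{branch vertex} is a vertex of degree at least three. A graph with no branch vertex is an interval or a cycle.

The geodesic distance $d_G(x,y)$ is the length of a shortest path between $x$ and $y$. Balls, and the neighbourhoods $A_\varepsilon=\{x:d_G(x,A)<\varepsilon\}$, always refer to this distance.

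The resistance distance is defined as follows \citep{anderes2020}. Let $\Delta$ be the Laplacian matrix of the graph with conductances $1/\ell_e$, and let $Z$ be a centred Gaussian vector, indexed by the vertices, whose contrasts have covariances given by the pseudo-inverse $\Delta^{+}$. Extend $Z$ to each edge by linear interpolation and add an independent Brownian bridge on that edge. Then $d_R(x,y)=\var\{Z(x)-Z(y)\}$. This metric is unchanged by the insertion of vertices of degree two, coincides with the effective resistance on the vertices, and is equal to $d_G$ when $\Gamma$ is a tree. We need its local form.

\begin{lemma}\label{THM:resistance}
There are constants $\lambda_e$, one for every edge, and $\tau_{ee'}=\tau_{e'e}$, one for every pair of distinct edges with a common vertex, with the following properties.
\begin{enumerate}
\item[(i)] Two points of $e$ separated by arc length $t$ have resistance distance $t-\lambda_e t^2$.
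\item[(ii)] If $e$ and $e'$ meet at $v$, and $x\in e$ and $y\in e'$ are at arc lengths $s$ and $t$ from $v$, then
\begin{align*}
d_R(x,y)=s+t-\lambda_e s^2-\lambda_{e'}t^2-2\tau_{ee'}st .
\end{align*}
\item[(iii)] If $v$ is an endpoint of $e$, then $\sum_{e'}\tau_{ee'}=\lambda_e$, where the sum is over the other edges at $v$.
\item[(iv)] $\lambda_e=0$ if and only if $e$ belongs to no cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a vertex $v$. For an edge $e$ joining $v$ to $w$, put $\xi_e=\{Z(w)-Z(v)\}/\ell_e$, and define
\begin{align*}
\lambda_e=\frac{1}{\ell_e}-\var(\xi_e)=\frac{\ell_e-d_R(v,w)}{\ell_e^2},
\qquad \tau_{ee'}=\cov(\xi_e,\xi_{e'}).
\end{align*}
An increment of the bridge on $e$ over an interval of length $t$ has variance $t-t^2/\ell_e$. Adding the variance of the linear part, which is $\var(t\xi_e)$ in (i) and $\var(s\xi_e-t\xi_{e'})$ in (ii), gives the first two statements.

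The sum of the variables $\xi_{e'}$ over all the edges at $v$ is $-(\Delta Z)(v)$. Since $\Delta\Delta^{+}$ is the identity on contrasts, $\cov\{-(\Delta Z)(v),Z(w)-Z(v)\}=1$. Hence $\var(\xi_e)+\sum_{e'\neq e}\tau_{ee'}=1/\ell_e$, which is (iii). Finally, the effective resistance $d_R(v,w)$ equals $\ell_e$ if $e$ is the only path between $v$ and $w$, and is strictly smaller otherwise.
\end{proof}

For the geodesic distance, the formulae in (i) and (ii) hold with $\lambda_e=\tau_{ee'}=0$, provided in (ii) that $s$ and $t$ are at most half the length of the shortest edge. We use this convention when we treat the two metrics together.

\subsection{Isotropy and Markov properties}

Let $d$ be either $d_G$ or $d_R$. A centred Gaussian field $u$ on $\Gamma$ is \emph{isotropic} if
\begin{align*}
\cov\{u(x),u(y)\}=r\{d(x,y)\},\qquad x,y\in\Gamma,
\end{align*}
for a continuous function $r$ on the range of $d$. We normalize by $r(0)=1$. Throughout, we assume that $u$ is nonconstant, meaning that $r$ is not identically one. Since $\Gamma$ is connected, $r$ is then not identically one on any interval $[0,\varepsilon]$. We write
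\begin{align*}
f_x(y)=r\{d(x,y)\},\qquad \phi_e(t)=r(t-\lambda_e t^2),
\end{align*}
so that the restriction of $u$ to the edge $e$ is stationary, with covariance $\phi_e(|s-t|)$.

For $A\subseteq\Gamma$, let $H(A)$ be the closed linear span of $\{u(x):x\in A\}$ in mean square, and let $H_+(A)=\bigcap_{\varepsilon>0}H(A_\varepsilon)$ be the \emph{germ space} of $A$. The field is \emph{Markov} if, for every open set $S$, the spaces $H_+(\bar S)$ and $H_+(\Gamma\setminus S)$ are conditionally independent given $H_+(\partial S)$ \citep[Definition~1 and Proposition~2]{bolin2023}. In that case, if $\Pi$ denotes the orthogonal projection onto $H_+(\partial S)$,
\begin{align}\label{EQN:markov}
\cov\{u(y)-\Pi u(y),\,u(x)\}=0,\qquad y\in S,\quad x\notin S .
\end{align}

The field is \emph{Markov of order $p$} if it has $p-1$ mean-square derivatives and it suffices to condition on the values of $u,u',\ldots,u^{(p-1)}$ on $\partial S$ \citep[Definition~2]{bolin2023}. More generally, we say that a Markov field is \emph{of finite order} if $H_+(A)$ has finite dimension for every finite set $A$. This definition requires no derivatives. It includes every order $p$: the space $H_+(\partial S)$ is contained in both $H_+(\bar S)$ and $H_+(\Gamma\setminus S)$, so it is determined by any set of variables that makes these two spaces conditionally independent.

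Two families of isotropic fields are known to be Markov of order one. For $\kappa>0$, they are given by
\begin{align}\label{EQN:examples}
r(t)=e^{-\kappa t}\quad\text{on a tree},\qquad
r(t)=\frac{\cosh\{\kappa(\ell/2-t)\}}{\cosh(\kappa\ell/2)}\quad\text{on a cycle of length }\ell,
\end{align}
with $d=d_G$; see \citet{moller2024}, \citet{pitt1971} and \citet[Section~3]{bolin2023}. Both fields are also isotropic for $d_R$, because on a cycle $d_R=d_G-d_G^2/\ell$ is a strictly increasing function of $d_G$. The negative result closest to ours concerns 1-sums, that is, graphs obtained by successively gluing graphs at single points.

\begin{theorem}[\citealp{bolin2023}]\label{THM:bsw}
Let $\Gamma$ be a 1-sum in which one summand is a cycle and another is either an edge or a cycle of a different length. Then no nonconstant isotropic Gaussian field on $\Gamma$, for $d_G$ or for $d_R$, is Markov of order one.
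\end{theorem}

We do not use Theorem~\ref{THM:bsw}, which is a special case of Theorem~\ref{THM:main} below.

\section{Germ spaces for the geodesic metric}\label{SEC:germ}

On an interval, the germ space of a stationary process at one point can have infinite dimension, and can even contain the whole process \citep{levinson1964}. The general Markov property is then a very weak requirement. In this section we show that a branch vertex rules out this behaviour.

Let $d=d_G$, let $v$ be a branch vertex, and fix $\delta>0$ smaller than half the length of the shortest edge. Choose three edges at $v$, and let $x_j(t)$, for $j=1,2,3$, be the point at arc length $t$ from $v$ on the $j$th of them. Two of these edges together contain an isometric copy of an interval longer than $2\delta$. Thus $r(|t|)$ is positive definite on an open interval containing $[-2\delta,2\delta]$. By a theorem of \citet{krein1940}, a continuous positive definite function on a symmetric open interval extends to one on $\R$. Hence there is a symmetric probability measure $\mu$ such that
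\begin{align*}
r(|t|)=\int e^{it\omega}\,\mu(d\omega),\qquad |t|\leq 2\delta .
\end{align*}
Since $u$ is nonconstant, $\mu$ is not concentrated at zero.

We denote by $\|\cdot\|$ the norm of $L^2(\mu)$, and by $\mathcal{T}$ the vector space of entire functions $F(\omega)=\int e^{it\omega}\nu(dt)$, where $\nu$ is a finite complex measure on $[0,\delta]$. We put $\check F(\omega)=F(-\omega)$. The first inequality below comes from a star configuration, of the kind used by \citet{anderes2020} to restrict isotropic covariances. The second uses difference quotients, a standard device in the theory of germ fields \citep{levinson1964,dym1976}.

\begin{lemma}\label{THM:evaluation}
For every $F\in\mathcal{T}$,
\begin{align}\label{EQN:even}
\|F\|\leq\|F+\check F\| .
\end{align}
Furthermore, there is a constant $c$ such that, for every $F\in\mathcal{T}$ and $\theta\in\R$,
\begin{align}\label{EQN:evaluation}
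|F(\theta+i)|\leq c\,(1+\theta^2)\,\|F\| .
\end{align}
\end{lemma}
\begin{proof}
Let $U_j=\int u\{x_j(t)\}\,\nu(dt)$. Then $E|U_j|^2=\|F\|^2$ and $E|U_1+U_2|^2=\|F+\check F\|^2$. For $j\neq k$, the quantity $q=E(U_j\bar U_k)=\iint r(s+t)\,\nu(ds)\bar\nu(dt)$ is real and does not depend on $j$ and $k$. From $0\leq E|U_1+U_2+U_3|^2=3\|F\|^2+6q$ we obtain
\begin{align*}
\|F+\check F\|^2=2\|F\|^2+2q\geq\|F\|^2,
\end{align*}
which is (\ref{EQN:even}).

Let $w=\theta+i$ and $F^{*}(\omega)=e^{i\delta\omega}F(-\omega)$. Then $F^{*}\in\mathcal{T}$, $\|F^{*}\|=\|F\|$ and $e^{i\delta w}F^{*}(-w)=F(w)$. For every complex $z$ we have
\begin{align*}
\frac{e^{it\omega}-e^{itz}}{\omega-z}=i\int_0^t e^{is\omega}e^{i(t-s)z}\,ds,
\end{align*}
so $\mathcal{T}$ is closed under difference quotients. In particular, it contains
\begin{align*}
G(\omega)=\frac{F(\omega)-F(w)}{\omega-w}+e^{i\delta w}\,\frac{F^{*}(\omega)-F^{*}(-w)}{\omega+w}
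=B(\omega)-F(w)\,\frac{2\omega}{\omega^2-w^2},
\end{align*}
where $B(\omega)=F(\omega)/(\omega-w)+e^{i\delta w}F^{*}(\omega)/(\omega+w)$. For real $\omega$ we have $|\omega\pm w|\geq1$, and $|e^{i\delta w}|\leq1$, so that $\|B\|\leq2\|F\|$.

The function $G-B$ is odd. Therefore (\ref{EQN:even}) gives $\|G\|\leq\|G+\check G\|=\|B+\check B\|\leq4\|F\|$, and hence
\begin{align*}
|F(w)|\,\Big\|\frac{2\omega}{\omega^2-w^2}\Big\|=\|B-G\|\leq6\|F\| .
\end{align*}
Finally, $|\omega^2-w^2|\leq(1+\omega^2)(1+\theta^2)$ for real $\omega$. This proves (\ref{EQN:evaluation}) with $c=3/\|\omega/(1+\omega^2)\|$, which is finite because $\mu$ is not concentrated at zero.
\end{proof}

Inequality (\ref{EQN:evaluation}) allows us to represent every variable in the span of a short segment by a distribution of bounded order.

\begin{proposition}\label{THM:finite.germ}
Let $u$ be isotropic for $d_G$ on a graph with a branch vertex. With the notation above, if $0<t_1<t_2<\delta$, then $H_+(\{x_1(t_1),x_1(t_2)\})$ has dimension at most six.
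\end{proposition}
\begin{proof}
Identify the segment $\{x_1(t):0\leq t\leq\delta\}$ with $I=[0,\delta]$. For a real measure $\nu$ with finite support in $I$, the variable $U=\int u\,d\nu$ has standard deviation $\|F\|$, and the measure $e^{-t}\nu(dt)$ has Fourier transform $F(\theta+i)$. By (\ref{EQN:evaluation}),
\begin{align*}
\int_{\R}\frac{|F(\theta+i)|^2}{(1+\theta^2)^3}\,d\theta\leq\pi c^2\var(U).
\end{align*}
Thus the map $U\mapsto e^{-t}\nu$ is well defined, and it extends to a bounded linear map $D$ from $H(I)$ into the Sobolev space $W^{-3,2}(\R)$. If $U\in H(A)$ for a closed set $A\subseteq I$, then $DU$ is supported in $A$.

We show that $D$ is injective. Let $U$ be the limit of variables $\int u\,d\nu_n$, with associated functions $F_n$, and suppose that $DU=0$. Testing $e^{-t}\nu_n$ against a smooth compactly supported function equal to $e^{t+it\omega}$ near $I$ shows that $F_n(\omega)\to0$ for every real $\omega$. The sequence $F_n$ is also Cauchy in $L^2(\mu)$. Its limit there must be zero, and so $U=0$.

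If $U\in H_+(\{t_1,t_2\})$, then $DU$ is an element of $W^{-3,2}(\R)$ supported in $\{t_1,t_2\}$. It is therefore a linear combination of the point masses at $t_1$ and $t_2$ and their first two derivatives.
\end{proof}

The Markov property plays no role in Proposition~\ref{THM:finite.germ}, which holds for every field that is isotropic in the geodesic metric.

\section{Reduction to the first order}\label{SEC:reduction}

From now on $d$ may be either metric. We say that $u$ has the \emph{local screening property} if every point of $\Gamma$ has a neighbourhood $N$ such that, for every open ball $S$ with $\bar S\subseteq N$,
\begin{align}\label{EQN:screening}
\cov\big[u(y)-E\{u(y)\mid u(z),\,z\in\partial S\},\;u(x)\big]=0,\qquad y\in S,\quad x\notin S .
\end{align}
This is (\ref{EQN:markov}) for small balls, with the germ space replaced by the boundary values.

We reach (\ref{EQN:screening}) through a weaker condition. We say that $u$ has \emph{finite rank} on an open interval $J$, with closure in the interior of an edge, if the restrictions to $J$ of the functions $f_x$, $x\notin J$, span a space of finite dimension. If (\ref{EQN:markov}) holds for $S=J$ with a projection $\Pi$ of finite rank, then $f_x(y)=\cov\{\Pi u(x),u(y)\}$ for $y\in J$, so $u$ has finite rank on $J$. In particular, local screening implies finite rank on some interval. The first half of the next proof is the classical argument for the functional equation of Levi-Civita.

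\begin{lemma}\label{THM:analytic}
Suppose that $\Gamma$ has a branch vertex and that the isotropic field $u$ has finite rank on some interval. Then, on some interval $[0,\varepsilon]$, the function $r$ agrees with a function that is analytic near $[0,\varepsilon]$. Furthermore, $r'(0)<0$.
\end{lemma}
\begin{proof}
Let the interval be $J=(t_1,t_2)$ in the edge $e=[0,\ell_e]$, and let $\mathcal{V}$ be the finite-dimensional space spanned by the restrictions of the $f_x$ to $J$. It contains $s\mapsto\phi_e(s-h)$ for every $h\in(0,t_1)$. For a smooth function $\eta$ with compact support in $(0,t_1)$, put
\begin{align*}
g_\eta(s)=\int\eta(h)\,\phi_e(s-h)\,dh,\qquad s\in J .
\end{align*}
A finite-dimensional space of functions is closed under pointwise limits, so the functions $g_\eta$ form a subspace $\mathcal{W}$ of $\mathcal{V}$. They are smooth, and $g_\eta'=g_{\eta'}$. Differentiation is thus a linear map of $\mathcal{W}$ into itself. By the Cayley--Hamilton theorem, the elements of $\mathcal{W}$ solve a linear differential equation with constant coefficients, and so they are restrictions of entire functions.

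Letting $\eta$ approach the point mass at $t_1$ shows that $s\mapsto\phi_e(s-t_1)$ belongs to $\mathcal{W}$. Hence $\phi_e$ agrees with an entire function on $[0,t_2-t_1]$. The map $t\mapsto t-\lambda_et^2$ has an analytic inverse near zero, and the first statement follows.

Since $r$ is not constant near zero, $1-r(t)=bt^k+O(t^{k+1})$ for some $b>0$ and some integer $k\geq1$. Take points $x_1,x_2,x_3$ at arc length $t$ from a branch vertex $v$, on three different edges. By Lemma~\ref{THM:resistance}, $d(v,x_j)=t+O(t^2)$ and $d(x_j,x_l)=2t+O(t^2)$ for $j\neq l$. Consequently,
\begin{align*}
0\leq\var\{u(x_1)+u(x_2)+u(x_3)-3u(v)\}=(18-6\cdot2^k)\,bt^k+O(t^{k+1}),
\end{align*}
which forces $k=1$.
\end{proof}

A covariance with this behaviour makes the increments of $u$ comparable with those of Brownian motion. As a result, the germ spaces contain only the values of the field.

\begin{lemma}\label{THM:trivial.germ}
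Suppose that $r$ is twice continuously differentiable on $[0,\varepsilon]$ and that $r'(0)=-a<0$. Then every point of $\Gamma$ has an open neighbourhood $N$ such that $H_+(A)=H(A)$ for every finite set $A\subseteq N$.
\end{lemma}
\begin{proof}
Let $N$ be a small open ball around the point. It is a union of segments issuing from the centre, which we parametrize by arc length. For a step function $g$ on these segments, let $U(g)=\int g\,du$ be the corresponding linear combination of increments of $u$.

On a single segment, contained in the edge $e$, the covariance is the sum of $-a|s-t|$ and $\phi_e(|s-t|)+a|s-t|$. The latter function is twice continuously differentiable, because $\phi_e'(0)=-a$. Between two different segments the covariance is twice continuously differentiable by Lemma~\ref{THM:resistance}. Therefore
\begin{align*}
\var\{U(g)\}=2a\int_N g^2+\int_N\!\int_N M(x,y)\,g(x)g(y)\,dx\,dy,
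\end{align*}
where the kernel $M$ is bounded by a constant $M_0$ that does not increase when $N$ shrinks. Choose $N$ so that $M_0$ times its total length is at most $a$. Then $a\int g^2\leq\var\{U(g)\}\leq3a\int g^2$, and $U$ extends to an isomorphism of $L^2(N)$ onto a closed subspace of $H(\Gamma)$.

For small $\rho>0$, let $P_\rho$ be the orthogonal projection onto $K_\rho=U\{L^2(A_\rho)\}$. These closed subspaces decrease to $\{0\}$ as $\rho\downarrow0$. Hence $P_\rho\to0$ strongly, and in operator norm on the finite-dimensional space $H(A)$. Every point of $A_\rho$ is joined to $A$ inside $A_\rho$, so $H(A_\rho)$ is contained in the closed space $H(A)+K_\rho$.

Let $X\in H_+(A)$, and choose $X_\rho\in H(A)$ with $X-X_\rho\in K_\rho$. The identity $X_\rho-P_\rho X_\rho=X-P_\rho X$ shows that $X_\rho$ remains bounded as $\rho\downarrow0$. It follows that $X-X_\rho=P_\rho X-P_\rho X_\rho\to0$, and so $X\in H(A)$.
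\end{proof}

\begin{proposition}\label{THM:reduction}
Let $u$ be an isotropic Markov field on a graph with a branch vertex. If $d=d_G$, or if $u$ is of finite order, then $u$ has the local screening property.
\end{proposition}
\begin{proof}
There is an open interval $J$, with closure in the interior of an edge, such that $H_+(\partial J)$ has finite dimension. This follows from Proposition~\ref{THM:finite.germ} in the first case and from the definition in the second. By (\ref{EQN:markov}), $u$ has finite rank on $J$. Lemma~\ref{THM:analytic} then shows that Lemma~\ref{THM:trivial.germ} applies. Hence $H_+(\partial S)=H(\partial S)$ for every ball $S$ with closure in one of the neighbourhoods $N$, and (\ref{EQN:markov}) becomes (\ref{EQN:screening}).
\end{proof}

\section{Classification of isotropic Markov fields}\label{SEC:classification}

In Sections~\ref{SEC:edges} and~\ref{SEC:vertices} we assume that $\Gamma$ has a branch vertex and that $u$ is isotropic and has the local screening property. By Lemma~\ref{THM:analytic}, $r$ is analytic near zero and $a=-r'(0)$ is positive.

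\subsection{The condition along an edge}\label{SEC:edges}

Screening by the endpoints of an interval leads to a differential equation of the second order, as in the theory of stationary reciprocal processes \citep{jamison1970}. What matters here is that the equation holds for the covariance with every point $x$ of the graph, with a coefficient that does not depend on $x$.

\begin{lemma}\label{THM:ode}
For an edge $e$, let $k_e=\phi_e''(0)$. For every $x\in\Gamma$, the function $f_x$ is smooth at the interior points of $e$ other than $x$, and there it satisfies
\begin{align}\label{EQN:ode}
f_x''=k_e f_x ,
\end{align}
where derivatives are taken with respect to arc length.
\end{lemma}
\begin{proof}
Let $y$ be an interior point of $e$, and let $h>0$ be small. The conditional expectation of $u(y)$ given $u(y-h)$ and $u(y+h)$ is $\{u(y-h)+u(y+h)\}/\beta(h)$, where
\begin{align}\label{EQN:beta}
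\beta(h)=\frac{1+\phi_e(2h)}{\phi_e(h)}=2+k_eh^2+O(h^3).
\end{align}
Fix an interior point $y_0\neq x$. By (\ref{EQN:screening}), there is $h_0>0$ such that
\begin{align*}
f_x(y-h)+f_x(y+h)=\beta(h)f_x(y),\qquad |y-y_0|<h_0,\quad 0<h<h_0 .
\end{align*}
Integrating in $h$ gives $f_x(y)\int_0^{h_0}\beta=\int_{y-h_0}^{y+h_0}f_x$. Since $f_x$ is continuous and $y_0$ is arbitrary, induction shows that $f_x$ is smooth. Comparing the terms of order $h^2$ gives (\ref{EQN:ode}).
\end{proof}

\subsection{The conditions at a vertex}\label{SEC:vertices}

The two metrics now require different arguments. For the geodesic metric we apply the screening property at a branch vertex.

\begin{proposition}\label{THM:geodesic}
If $d=d_G$, then $r(t)=e^{-at}$ on the whole range of $d$, and $\Gamma$ is a tree.
\end{proposition}
\begin{proof}
Let $v$ have degree $m\geq3$, and let $y_1,\ldots,y_m$ be the points at a small distance $h$ from $v$. The conditional expectation of $u(v)$ given these $m$ values is
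\begin{align*}
\frac{r(h)}{1+(m-1)r(2h)}\sum_{j=1}^m u(y_j).
\end{align*}
We apply (\ref{EQN:screening}) with $x$ at a small distance $t>h$ from $v$, and obtain
\begin{align*}
r(t-h)+(m-1)\,r(t+h)=\frac{1+(m-1)r(2h)}{r(h)}\;r(t).
\end{align*}
Differentiating in $h$ at zero gives $(m-2)r'(t)=-a(m-2)r(t)$. Hence $r(t)=e^{-at}$ for small $t$, and $k_e=a^2$ for every edge.

Let $L$ be the diameter of $\Gamma$, and let $0<t<L$. On a shortest path of length $L$ we can choose $x$ and $y$ at distance $t$ so that $y$ is neither a vertex nor an end of the path. Distances along this path are arc lengths, so (\ref{EQN:ode}) at $y$ shows that $r$ is smooth near $t$ and that $r''=a^2r$ there. By uniqueness for this equation and continuity, $r(t)=e^{-at}$ on $[0,L]$.

Suppose that $\Gamma$ contains a cycle, and take one of minimal length $\ell$. Distances between its points are attained along the cycle, since a shortcut would produce a shorter cycle. Let $y$ be a point of the cycle that is not a vertex, and let $x$ be the opposite point. For small $|h|$ we have $f_x(y+h)=e^{-a(\ell/2-|h|)}$. This function is not differentiable at $h=0$, which contradicts Lemma~\ref{THM:ode}.
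\end{proof}

For the resistance metric, equation (\ref{EQN:ode}) is enough to exclude cycles. We compare the equation for $x$ at a vertex with the equation for $x$ on an adjacent edge.

\begin{proposition}\label{THM:resist.tree}
If $d=d_R$, then $\Gamma$ is a tree and $r(t)=e^{-at}$ on the whole range of $d$.
\end{proposition}
\begin{proof}
Let $e'$ be an edge with endpoint $v$. We apply (\ref{EQN:ode}) on $e'$ with $x=v$. If $\sigma=t-\lambda_{e'}t^2$, then $(d\sigma/dt)^2=1-4\lambda_{e'}\sigma$. Hence, for all small $\sigma>0$,
\begin{align}\label{EQN:own}
(1-4\lambda_{e'}\sigma)\,r''(\sigma)-2\lambda_{e'}r'(\sigma)=k_{e'}r(\sigma).
\end{align}
Suppose first that $r''$ vanishes identically near zero. Then (\ref{EQN:own}) reads $2a\lambda_{e'}=k_{e'}(1-a\sigma)$. This gives $k_{e'}=0$ and $\lambda_{e'}=0$, for every edge $e'$.

Otherwise, since $r$ is analytic, $r''(\sigma)\neq0$ for all small $\sigma>0$. Let $e$ be another edge at $v$, and let $x\in e$ be at a small arc length $s>0$ from $v$. We apply (\ref{EQN:ode}) on $e'$, use Lemma~\ref{THM:resistance}(ii), and let $t\downarrow0$. With $\sigma=s-\lambda_es^2$, this gives
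\begin{align}\label{EQN:adjacent}
(1-2\tau_{ee'}s)^2\,r''(\sigma)-2\lambda_{e'}r'(\sigma)=k_{e'}r(\sigma).
\end{align}
Subtracting (\ref{EQN:own}) from (\ref{EQN:adjacent}) and dividing by $r''(\sigma)$, we find that
\begin{align*}
(1-2\tau_{ee'}s)^2=1-4\lambda_{e'}(s-\lambda_es^2)
\end{align*}
for all small $s>0$. The linear terms give $\tau_{ee'}=\lambda_{e'}$, and exchanging the two edges gives $\tau_{ee'}=\lambda_e$. Since $\Gamma$ is connected, all the constants $\lambda_e$ and $\tau_{ee'}$ have a common value $\lambda$. At a vertex of degree $m\geq3$, Lemma~\ref{THM:resistance}(iii) becomes $(m-1)\lambda=\lambda$, so $\lambda=0$.

In both cases $\lambda_e=0$ for every edge, and $\Gamma$ is a tree by Lemma~\ref{THM:resistance}(iv). Then $d_R=d_G$, and Proposition~\ref{THM:geodesic} gives the form of $r$.
\end{proof}

\subsection{Trees and cycles}

We can now state the classification.

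\begin{theorem}\label{THM:main}
Let $\Gamma$ be a compact connected metric graph. The following statements are equivalent, where all fields are Gaussian and nonconstant and have a continuous covariance:
\begin{enumerate}
\item[(i)] $\Gamma$ is a tree or a cycle;
\item[(ii)] $\Gamma$ carries a Markov field that is isotropic for $d_G$;
\item[(iii)] $\Gamma$ carries a Markov field of finite order that is isotropic for $d_R$.
\end{enumerate}
Furthermore, if $\Gamma$ has a branch vertex, then every field as in (ii) or (iii) has correlation $e^{-a\,d_G(x,y)}$ for some $a>0$.
\end{theorem}
\begin{proof}
The fields in (\ref{EQN:examples}) show that (i) implies (ii) and (iii). A graph with no branch vertex is an interval or a cycle, and so satisfies (i). If $\Gamma$ has a branch vertex, then a field as in (ii) or (iii) has the local screening property by Proposition~\ref{THM:reduction}. Propositions~\ref{THM:geodesic} and~\ref{THM:resist.tree} show that $\Gamma$ is a tree and that the correlation is exponential.
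\end{proof}

Thus, on a network that branches, allowing a Markov property of order $p\geq2$ adds no isotropic model to those of order one. This answers the question of \citet{bolin2023} for both metrics. The assumption of finite order in (iii) is used only to obtain one interval whose boundary has a finite-dimensional germ space. We do not know whether it can be removed.

\section{Application to concentration matrices}\label{SEC:application}

In practice, the Markov property is used through the concentration matrix, that is, the inverse covariance matrix, of the field at a finite set $A$ of sites that includes the vertices. Two sites are \emph{neighbours} if they are consecutive points of $A$ along an edge. The sparsity one hopes for is that the entries for all other pairs of distinct sites are zero.

\begin{corollary}\label{THM:concentration}
Let $\Gamma$ have a branch vertex, and let $u$ be isotropic for $d_G$ or $d_R$, with a strictly positive definite covariance. Suppose that, for every finite set $A$ containing the vertices, the concentration matrix of $\{u(x):x\in A\}$ vanishes at all pairs of distinct sites that are not neighbours. Then $\Gamma$ is a tree and the covariance is exponential.
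\end{corollary}
\begin{proof}
Let $S$ be an open ball, $y\in S$ and $x\notin\bar S$. Let $A$ consist of $x$, $y$, the vertices and $\partial S$. In the graph of neighbours, $\partial S$ separates $x$ from $y$. For a nonsingular Gaussian vector, separation in a graph that contains all the nonzero off-diagonal entries of the concentration matrix implies conditional independence \citep{lauritzen1996}. Hence (\ref{EQN:screening}) holds for $x\notin\bar S$, and it is immediate for $x\in\partial S$. The result follows from Propositions~\ref{THM:geodesic} and~\ref{THM:resist.tree}.
\end{proof}

We illustrate how sparsity fails on two graphs without cut points, to which Theorem~\ref{THM:bsw} does not apply.

Consider first the covariance $e^{-a\,d_R(x,y)}$, which is valid on every graph \citep{anderes2020}. Let $y\neq x$ be an interior point of an edge $e$, and write $\rho(y)=d_R(x,y)$. The construction of $d_R$ gives $\rho''=-2\lambda_e$, so that $f_x''=(a^2\rho'^2+2a\lambda_e)f_x$, whereas $k_e=a^2+2a\lambda_e$. By (\ref{EQN:beta}), the partial covariance of $u(x)$ and $u(y)$ given $u(y-h)$ and $u(y+h)$ is
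\begin{align*}
f_x(y)-\frac{f_x(y-h)+f_x(y+h)}{\beta(h)}
=\frac{a^2h^2}{2}\,\{1-\rho'(y)^2\}\,e^{-a\rho(y)}+O(h^3).
\end{align*}
On a tree $|\rho'|=1$, and the leading term vanishes. On the complete graph with four vertices and edges of unit length we have $\lambda_e=1/2$. If $x$ is a vertex of this graph and $y$ is the midpoint of an edge at $x$, then $\rho=3/8$ and $|\rho'|=1/2$, so the leading term is $\tfrac38a^2h^2e^{-3a/8}$. Here screening already fails inside a single edge.

For the geodesic metric the failure can be confined to the vertices. Let $\Gamma$ consist of two vertices joined by three arcs of the same length $\ell/2$. Take the field in (\ref{EQN:examples}) on the cycle formed by two of the arcs. Define it on the third arc as a conditionally independent copy of its restriction to the first, given the values at the two vertices. Any two arcs then carry the field of the cycle, so the resulting field is isotropic for $d_G$. Its three arcs are conditionally independent given the two vertices, and equation (\ref{EQN:ode}) holds along each of them. Nevertheless, it is not Markov, because $r'/r$ is not constant and so the vertex condition in the proof of Proposition~\ref{THM:geodesic} fails. Conditional independence of the edges given the vertices is therefore not sufficient for the sparsity described in Corollary~\ref{THM:concentration}.

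\end{document}
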